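\documentclass[pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\ER}{E_{\text{R}}}
\newcommand{\KF}{K_{\text{F}}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Asymptotically exact molecular signature of the Rashba spin-orbit-coupled Fermi gas in a Feshbach resonance of arbitrary width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the ground-state molecular fraction of the degenerate Fermi gas with Rashba spin-orbit coupling. We use the full two-channel model, with molecules of all momenta, in the thermodynamic and zero-range limits. The fraction $f$ is given by $f=Z(\delta-2\ER(1-f))$, where $\delta$ is the detuning, $Z$ is the two-body fraction, and $\ER$ is the Fermi energy above the ring of band minima. We prove that the error of this formula vanishes at strong spin-orbit coupling, uniformly in the detuning and the resonance width. It also vanishes in the narrow limit, for any spin-orbit momentum above the Fermi momentum. In this range the gas has no critical point at which the molecules disappear. It has a smooth edge, which spin-orbit coupling first sharpens and then broadens.
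\end{abstract}

\maketitle

\section{Introduction}

Spin-orbit (SO) coupling can be engineered in degenerate Fermi gases by Raman lasers \cite{Exp}. The Rashba type has a particularly strong effect on pairing, because its band minima form a ring. Two atoms then bind at every scattering length \cite{VS}, and mean-field theory predicts a crossover from the Bardeen-Cooper-Schrieffer (BCS) superfluid to a condensate of these pairs \cite{Cross}. Near a Feshbach resonance, pairing can be probed through the fraction of atoms that occupy closed-channel molecules \cite{Partridge}.

Zhang, Chen, and Jia \cite{ZCJ} proposed this fraction as a signature of SO coupling in a narrow resonance. They kept only the zero-momentum molecule, solved the two-body problem, and used its closed-channel weight for the gas. They reported a critical detuning beyond which the molecules vanish. Shenoy \cite{Shenoy} included the background interaction in the two-body problem. At finite density, the two-channel model was treated numerically in mean-field theory by Cui \emph{et al.} \cite{Cui}, who left the pairing fluctuations open, and was studied further in Ref.~\cite{Wu}. Gaussian fluctuations have been considered in one-channel models \cite{Fluct}. To our knowledge, none of these calculations has a bound on its error. Without SO coupling, mean-field theory is supported by an expansion in the width parameter $\Gamma\propto g^2/\KF$ \cite{GR}. Here $g$ is the atom-molecule coupling, $\KF=(3\pi^2n)^{1/3}$, $n$ is the density, and $\hbar=m=1$. With Rashba coupling of strength $\alpha$, however, the coupling energy and the Fermi energy become
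\begin{equation}
W=\frac{g^2\alpha}{8\pi},\qquad \ER=\frac{2\pi n}{\alpha}.
\label{scales}
\end{equation}
Their ratio grows as $\Gamma\alpha^2/\KF^2$, so even a narrow resonance ceases to be a small perturbation.

In this paper we obtain the molecular fraction of the many-body ground state with proved error bounds. Our results are the following. (i) For Rashba coupling, the fraction is given by one closed equation, Eq.~(\ref{main}). Its error is at most of order $(\KF/\alpha)^{3/8}\ln(2\alpha/\KF)$ for every detuning and every resonance width. The error also tends to zero as $\Gamma\to0$, uniformly for $\alpha\ge\KF$. (ii) For $\alpha\ge\KF$ the fraction is positive at every detuning. We find the position and width of the edge that replaces the critical point of Ref.~\cite{ZCJ}. (iii) For two atoms, we give the critical detuning in closed form for any mixture of Rashba and Dresselhaus coupling.

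\section{Model and Hamiltonian}

We take the two-channel model of Ref.~\cite{ZCJ} in a periodic box of volume $V$,
\begin{equation}
H=H_{\text{F}}+H_{\text{S}}+H_{\text{M}}+H_{\text{I}},
\end{equation}
with
\begin{align}
H_{\text{F}}&=\sum_{\bk\sigma}\tfrac12(k^2+\alpha^2)\,C^\dagger_{\bk\sigma}C_{\bk\sigma},\\
H_{\text{S}}&=\alpha\sum_{\bk}(k_y+i\lambda k_x)\,C^\dagger_{\bk\uparrow}C_{\bk\downarrow}+\text{H.c.},\\
H_{\text{M}}&=\sum_{\bq}(\tfrac14q^2+\delta_0+\alpha^2)\,b^\dagger_{\bq}b_{\bq},\\
H_{\text{I}}&=\frac{g}{\sqrt V}\sum_{\bk\bp}b^\dagger_{\bk+\bp}C_{\bp\downarrow}C_{\bk\uparrow}+\text{H.c.}
\end{align}
Here $C_{\bk\sigma}$ annihilates an atom, $b_{\bq}$ annihilates a molecule, and $g,\alpha>0$. The parameter $\lambda\in[0,1]$ interpolates between equal Rashba and Dresselhaus coupling ($\lambda=0$) and Rashba coupling ($\lambda=1$). We have added $\alpha^2/2$ times the conserved number $N=\sum C^\dagger C+2\sum b^\dagger b$, so that energies are measured from the bottom of the atomic band. The momenta are cut off at $k\le\Lambda$ and $q\le2\Lambda$, and the bare detuning is $\delta_0=\delta+g^2\Lambda/(2\pi^2)$.

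In the helicity basis $j=(\bk,\pm)$ we have $H_{\text{F}}+H_{\text{S}}=\sum_jx_jc_j^\dagger c_j$, where
\begin{equation}
x_j=\tfrac12(k^2+\alpha^2)\pm\alpha\sqrt{k_y^2+\lambda^2k_x^2}\ \ge0 .
\end{equation}
Each state $j$ is degenerate with its time-reversed partner $\bar j$. With suitable phases, $b_0^\dagger$ couples to each pair $c_{\bar j}c_j$ with amplitude $g/\sqrt V$. We abbreviate
\begin{equation}
S[F]=\frac1{2V}\sum_jF_j ,
\end{equation}
and write $S_X$ when the momenta are restricted to a set $X$.

By the ground state we mean any family of states with $\langle N\rangle=nV$ whose energy per particle approaches the infimum. Let $n_a$ and $n_b$ be its atomic and molecular densities. The energy per pair and the molecular fraction are
\begin{equation}
e=\lim\frac{2\langle H\rangle}{nV},\qquad f=\lim\frac{2n_b}{n}.
\end{equation}
We take $V\to\infty$ first and then $\Lambda\to\infty$. All bounds below hold for every limit point. The symbol $\lesssim$ denotes an inequality up to a numerical constant independent of $g$, $\alpha$, $\delta$, and $n$.

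\section{Two-body bound state}

We first collect the two-body quantities in which the many-body result is expressed. A zero-momentum state of energy $-B<0$ has amplitude $\beta_0$ on the molecule and $\beta_j$ on the pair $(j,\bar j)$. The Schr\"odinger equation gives $\beta_j=-g\beta_0/[\sqrt V(2x_j+B)]$, and hence
\begin{equation}
\delta=\delta_2(B)\equiv g^2\Pi(B)-\alpha^2-B,
\label{two}
\end{equation}
where $\Pi(B)=\lim\{S[1/(2x+B)]-\Lambda/(2\pi^2)\}$.

For a direction $\hat\bk$, put $a^2=\alpha^2(\hat k_y^2+\lambda^2\hat k_x^2)$ and $\kappa^2=B+\alpha^2-a^2$. The two helicities combine into the radial integral $(4\pi^2)^{-1}\int_{-\Lambda}^{\Lambda}k^2dk/[(k-a)^2+\kappa^2]$, which yields
\begin{equation}
\Pi(B)=\frac1{4\pi}\int\frac{d\Omega}{4\pi}\,\frac{a^2-\kappa^2}{\kappa}.
\label{Pi}
\end{equation}
The function $\delta_2$ decreases strictly to $-\infty$. Thus Eq.~(\ref{two}) has one root if $\delta<\delta_c=\delta_2(0^+)$, and none otherwise. At $B=0$, polar angles about the $y$ axis give $\kappa=\alpha\sin\theta\,(1-\lambda^2\sin^2\varphi)^{1/2}$, and the integrand is $\alpha^2/\kappa-2\kappa$. The angular integrals factorize, and
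\begin{equation}
\delta_c=-\alpha^2+\frac{g^2\alpha}{4\pi}\,[\mathsf K(\lambda)-\mathsf E(\lambda)],
\label{dc}
\end{equation}
where $\mathsf K$ and $\mathsf E$ are the complete elliptic integrals of modulus $\lambda$. This corrects the critical point of Ref.~\cite{ZCJ}. That work placed the unshifted two-atom threshold at $-2\alpha^2$, whereas twice the band minimum is $-\alpha^2$. Equation (\ref{dc}) also diverges as $\lambda\to1$, in agreement with the binding at all scattering lengths found in Ref.~\cite{VS}.

From now on $\lambda=1$. Equation (\ref{Pi}) then gives the known Rashba function \cite{VS}
\begin{equation}
g^2\Pi(B)=2W\Big[\operatorname{arcsinh}\frac{\alpha}{\sqrt B}-\sqrt{1+B/\alpha^2}\Big].
\label{PiR}
\end{equation}
The closed-channel weight $z=1/(1-g^2\Pi')=-1/\delta_2'$ satisfies
\begin{equation}
\frac{z}{1-z}=\frac{B}{W\sqrt{1+B/\alpha^2}},
\label{z}
\end{equation}
and increases from $0$ to $1$ with $B$. We denote by $Z(\delta)$ its value at the root of Eq.~(\ref{two}).

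We also need the Legendre transform of the two-body energy with respect to $\delta$,
\begin{align}
G(f)&=\sup_{B>0}\mathcal G(B,f),\nonumber\\
\mathcal G(B,f)&=-B(1-f)+f[\alpha^2-g^2\Pi(B)].
\end{align}
Since $\partial_B\mathcal G=-1+f/z(B)$, the supremum for $0<f<1$ is attained at the point $B_f$ where $z=f$. At the endpoints, $G(0)=0$ with $B_0=0$, and $G(1)=\infty$. The same derivative shows that
\begin{equation}
\mathcal G(B_f+h,f)\ge G(f)-h\qquad(h>0).
\label{shift}
\end{equation}
Moreover, $G'(f)=-\delta_2(B_f)$. Equation (\ref{z}) implies $z'\le z(1-z)/B$ and $B\ge Wz/(1-z)$, so that
\begin{equation}
G''(f)=\frac1{fz'(B_f)}\ge\frac{W}{f(1-f)^2}\ge\frac{27}{4}W .
\label{convex}
\end{equation}

\section{Many-body ground state}

We now show that the energy of the gas is governed by the function
\begin{equation}
\Phi(f)=G(f)+f\delta+\ER(1-f)^2 .
\end{equation}
Put $\varepsilon=W/\alpha^2$ and $\ell=1+\ln(1/\varepsilon)$. The ground-state values $e$ and $f$ obey
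\begin{align}
e&\le\min\Phi,\label{up}\\
\Phi(f)-e&\le\ER,\label{low1}\\
\Phi(f)-e&\lesssim(\ER+W)\,\varepsilon^{1/3}\ell^2 .\label{low2}
\end{align}
The first two bounds hold for all parameters. The third holds for $\alpha\ge\KF$ and $\varepsilon\le1$. We prove them in this order.

We begin with the density of states. With the signed radius $r=\mp k_\perp$, both branches read $x=[(r-\alpha)^2+k_z^2]/2$. Each point $(r,k_z)$ represents a circle of length $2\pi|r|$. Hence $S[F(x)]\to\int_0^\infty\nu F\,dx$, with
\begin{equation}
\nu(x)=\frac1{8\pi^2}\int_0^{2\pi}|\alpha+\sqrt{2x}\cos\theta|\,d\theta .
\end{equation}
Setting $\nu_0=\alpha/(4\pi)=n/(2\ER)$, we have
\begin{equation}
\nu_0\le\nu\le\nu_0+\frac{\sqrt{2x}}{4\pi},\qquad \nu=\nu_0\ \text{ for }x\le\frac{\alpha^2}2 .
\label{dos}
\end{equation}
The part of a circle inside a ball of radius $Q$ has length at most $2\pi Q$. The density of states within any such ball therefore satisfies
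\begin{equation}
\nu_{\text{ball}}(x)\le\frac{Q}{4\pi}.
\label{ball}
\end{equation}
The small ratio $Q/\alpha$ between Eq.~(\ref{ball}) and $\nu_0$ is what will suppress the fluctuations.

For the upper bound we adapt the mean-field algebra of the two-dimensional gas \cite{TwoD}. Given $s,t>0$, define
\begin{gather}
\mu=(s-t)/2,\qquad \xi=x-\mu,\nonumber\\
\omega=\sqrt{\xi^2+st},\qquad u=\omega-\xi .
\label{st}
\end{gather}
As $x$ grows from $0$ to $\infty$, $u$ falls from $s$ to $0$. The identity $u(u+2\xi)=st$ gives
\begin{equation}
u=\frac{st}{2x+t}+D,\qquad D=\frac{u(s-u)}{2x+t}\ge0 .
\label{D}
\end{equation}
It also gives $dx=-\frac12(1+st/u^2)\,du$, so that $\int_0^xu\,dx'=\frac{st}2\ln(s/u)+\frac14(s^2-u^2)$. We subtract $\frac{st}2\ln(1+2x/t)$ and use $u(2x+t)\to st$ to find
\begin{equation}
\int_0^\infty D\,dx=\frac{s^2}4 .
\label{intD}
\end{equation}

Now take any trial fraction $f\in(0,1)$. Place the molecules in a zero-momentum coherent state with $n_b=nf/2$. Place the atoms in the BCS state of the pairs $(j,\bar j)$ with gap $g\sqrt{n_b}$, and choose $\mu$ so that $n_a=n(1-f)$. This fixes $s$ and $t$ through $st=g^2n_b$. The energy density is $\mu n_a-S[u]+(\delta_0+\alpha^2)n_b$. By Eqs.~(\ref{dos}), (\ref{D}), and (\ref{intD}), the energy per pair is at most
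\begin{equation}
f\delta+\mathcal G(t,f)+s(1-f)-\frac{s^2}{4\ER}.
\label{trial}
\end{equation}
The maximum of this expression over $s$ and $t$ is $\Phi(f)$. This proves Eq.~(\ref{up}).

We turn to the lower bounds, in which $f$ is the ground-state fraction. They require an estimate of the local pair density that survives the zero-range limit. Consider any state of finitely many fermion modes, with one-body density matrix $\gamma$, and let $P=c(v_2)c(v_1)$ annihilate two orbitals. Writing $\|P\|_*=\langle P^\dagger P\rangle^{1/2}$, we claim that
\begin{equation}
\|P\|_*\le\tfrac12\big(\langle v_1,\sqrt\gamma\,v_1\rangle+\langle v_2,\sqrt\gamma\,v_2\rangle\big).
\label{pair}
\end{equation}
The proof is a Birman-Schwinger argument. Let $A>0$ be a one-body matrix, $\hat A$ its second quantization, and $K_i(\tau)=\langle v_i,e^{-\tau A}v_i\rangle$. We have
\[
e^{-\tau\hat A/2}P^\dagger=c^\dagger(e^{-\tau A/2}v_1)\,c^\dagger(e^{-\tau A/2}v_2)\,e^{-\tau\hat A/2}.
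\]
The operator norm of $c^\dagger(v)$ is $\|v\|$, so $Pe^{-\tau\hat A}P^\dagger\le K_1K_2$. Integration gives $P\hat A^{-1}P^\dagger\le I\equiv\int_0^\infty K_1K_2\,d\tau$, which is equivalent to $P^\dagger P\le I\hat A$.

To choose $A$, take $\zeta>0$ and put $\phi=\sqrt\gamma+\zeta$ and $F=\sum_i|v_i\rangle\langle v_i|+\zeta$. The matrix $A=\int_0^\infty e^{-\tau\phi}Fe^{-\tau\phi}d\tau$ is positive and solves $A\phi+\phi A=F$. Solving the same equation for $\phi$ gives $\phi=\int_0^\infty e^{-\tau A}Fe^{-\tau A}d\tau$. Consequently,
\begin{gather*}
\Tr F\phi\ge\int_0^\infty(K_1^2+K_2^2)\,d\tau\ge2I,\\
\langle\hat A\rangle\le\Tr A\phi^2=\tfrac12\Tr F\phi .
\end{gather*}
Thus $\langle P^\dagger P\rangle\le(\frac12\Tr F\phi)^2$, and $\zeta\to0$ proves Eq.~(\ref{pair}).

We may average the ground state over translations, since this changes neither $e$ nor $f$. Then $\gamma$ consists of $2\times2$ blocks $\gamma(\bk)$. By concavity, $\Tr\sqrt{\gamma(\bk)}\le\sum_\pm\sqrt{n_j}$, where $n_j=\langle c_j^\dagger c_j\rangle$. For a momentum set $X$, let $\psi_{X\sigma}=V^{-1/2}\sum_{\bk\in X}C_{\bk\sigma}$ and $P_X=\psi_{X\downarrow}\psi_{X\uparrow}$. Equation (\ref{pair}) becomes
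\begin{equation}
\|P_X\|_*\le S_X[\sqrt{n_j}].
\label{pairX}
\end{equation}
We drop the subscript when $X$ contains all momenta.

The interaction is local, so the Cauchy-Schwarz inequality gives $\langle H_{\text{I}}\rangle/V\ge-2\Delta S[\sqrt{n_j}]$. Here $\Delta=g\sqrt{n_b}$ is only an abbreviation, and no condensate is assumed. In the limit, $\Delta^2=2\ER Wf$. Dropping the molecular kinetic energy and completing the square, we obtain for every $B>0$
\begin{align}
e\ge{}&f\delta+\mathcal G(B,f)\nonumber\\
&+\frac2nS\Big[(2x+B)\Big(\sqrt{n_j}-\frac{\Delta}{2x+B}\Big)^2\Big].
\label{square}
\end{align}
Here and below, terms that vanish in the limit are omitted. The divergent sum enters only through $n_b\{\delta_0-g^2S[1/(2x+B)]\}$, which converges. The supremum over $B$ gives $e\ge f\delta+G(f)$. This proves Eq.~(\ref{low1}), and also shows that $f<1$.

The bound just obtained misses the Pauli energy $\ER(1-f)^2$. To recover it, assume $\alpha\ge\KF$ and $\varepsilon\le1$. Then $\ER/\alpha^2=2\KF^3/(3\pi\alpha^3)<1/4$. We first bound the occupation of high energies, using the weight $y=\min(x+W,9\alpha^2)$. Set $B=B_f+W$ in Eq.~(\ref{square}). By Eqs.~(\ref{shift}) and (\ref{up}), its last term is at most $\ER+W$. Since $y\le2x+B$, it follows that
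\begin{align}
S[yn_j]&\le n(\ER+W)+2\Delta^2S\Big[\frac{y}{(2x+W)^2}\Big]\nonumber\\
&\lesssim n(\ER+W)\ell ,
\label{apriori}
\end{align}
because the last sum is $\lesssim\alpha\ell$ by Eq.~(\ref{dos}).

Let $L$ be the set $k\le3\alpha$ and $U$ its complement. On $L$ we have $x\le8\alpha^2$, and on $U$ we have $x\ge2\alpha^2$. Put $Q=\alpha\varepsilon^{1/3}$. We split $H_{\text{I}}=H_1+H_2+H_3$ according to the momenta $\bk,\bp$ of the two atoms.

(i) $H_1$ contains the terms with both atoms in $U$. Equation (\ref{pairX}) gives
\begin{equation}
\langle H_1\rangle/V\ge-2\Delta S_U[\sqrt{n_j}].
\label{H1}
\end{equation}

(ii) $H_2$ contains the remaining terms with $|\bk+\bp|>Q$. It couples the molecules with $q>Q$, of density $n_>$, to
\[
P-P_U=P_L+\psi_{L\downarrow}\psi_{U\uparrow}-\psi_{L\uparrow}\psi_{U\downarrow}.
\]
Equation (\ref{pairX}) gives $\|P_L\|_*^2\le S_L[1/y]\,S[yn_j]\lesssim\alpha\ell\,S[yn_j]$. The squared operator norm of $\psi_{L\sigma}$ is $S_L[1]\lesssim\alpha^3$, while $\|\psi_{U\sigma}\|_*^2\le S[yn_j]/\alpha^2$. Hence $\|P-P_U\|_*^2\lesssim\alpha\ell\,S[yn_j]$. Per unit volume, $H_2$ and the molecular kinetic energy together are at least $\frac14Q^2n_>-2g\sqrt{n_>}\|P-P_U\|_*\ge-R_2$, where by Eq.~(\ref{apriori})
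\begin{equation}
R_2=\frac{4g^2}{Q^2}\|P-P_U\|_*^2\lesssim n(\ER+W)\varepsilon^{1/3}\ell^2 .
\label{R2}
\end{equation}

(iii) $H_3$ contains the remaining terms with $|\bk+\bp|\le Q$. The operator $C_{\bp\downarrow}C_{\bk\uparrow}-C_{\bp\uparrow}C_{\bk\downarrow}$ is symmetric in $\bk$ and $\bp$. We can therefore write $H_3=\frac g2\sum_{j\in L}T_jc_j+\text{H.c.}$, with
\begin{equation}
T_j=\frac1{\sqrt V}\sum_{\bp:\,|\bk+\bp|\le Q}w_{\bp}\,b^\dagger_{\bk+\bp}d_{j\bp}.
\end{equation}
Here $w_{\bp}=1$ on $L$ and $w_{\bp}=2$ on $U$. The operator $d_{j\bp}=\chi_{j\uparrow}C_{\bp\downarrow}-\chi_{j\downarrow}C_{\bp\uparrow}$ is built from the unit spinor $\chi_j$ of the state $j$. For fixed $j$, the $d_{j\bp}$ are canonical fermion operators. The quartic terms thus cancel in the anticommutator:
\begin{equation}
\{T_j,T_j^\dagger\}=\frac1V\sum_{\bp:\,|\bk+\bp|\le Q}w_{\bp}^2\,\big(b^\dagger_{\bk+\bp}b_{\bk+\bp}+d^\dagger_{j\bp}d_{j\bp}\big).
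\end{equation}
The idea of estimating an odd fermionic operator through its anticommutator goes back to Bell and is used in Ref.~\cite{Anti}.

The mean value $M_j$ of this anticommutator satisfies $M_j\le n_b+m_j$, with
\begin{equation}
m_j=3n_b\,\Theta(k-3\alpha+Q)+4\rho_{\bk},
\end{equation}
where $\Theta$ is the step function and $\rho_{\bk}$ is the density of atoms with momenta within $Q$ of $-\bk$. Since $T_jc_j=-c_jT_j$, the Cauchy-Schwarz inequality bounds $|\langle T_jc_j\rangle|^2$ both by $n_j\langle T_jT_j^\dagger\rangle$ and by $(1-n_j)\langle T_j^\dagger T_j\rangle$. Averaging these bounds with weights $1-n_j$ and $n_j$ yields $|\langle T_jc_j\rangle|^2\le n_j(1-n_j)M_j$. Therefore
\begin{equation}
\langle H_3\rangle/V\ge-2g\,S_L\Big[\sqrt{n_j(1-n_j)M_j}\Big],
\label{H3}
\end{equation}
which contains the required Pauli factor.

To combine the three parts, we use Eq.~(\ref{st}) with
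\begin{equation}
s=\frac{2\ER(1-f)}{\sqrt{1+B_f/\alpha^2}},\qquad t=B_f+\varepsilon W .
\end{equation}
Then $0<s\le\alpha^2/2$ and $\mu\le\alpha^2/4$. Equation (\ref{z}) gives
\begin{gather}
st=\Delta^2+s\varepsilon W\le4\ER W,\nonumber\\
|s-2\ER(1-f)|\le\varepsilon\ER .
\label{sclose}
\end{gather}
The atomic kinetic energy density is $\mu n_a+S[2\xi n_j]$. We add Eqs.~(\ref{H1}) and (\ref{H3}) and minimize over each $n_j$. A mode in $U$ contributes at least $-\Delta^2/(2\xi)$. A mode in $L$ contributes at least
\[
\xi-\sqrt{\xi^2+g^2M_j}\ge-u-\frac{g^2m_j}{2\omega}.
\]
With $R_3=g^2S_L[m_j/(2\omega)]$, we arrive at
\begin{align}
\frac{\langle H\rangle}V\ge{}&\mu n_a+(\delta_0+\alpha^2)n_b-S_L[u]\nonumber\\
&-\Delta^2S_U[1/(2\xi)]-R_2-R_3 .
\label{sum}
\end{align}

The first term of $m_j$ lives on a shell of volume $\lesssim\alpha^2Q$. There $x\ge\alpha^2/2$ and $\omega\ge\alpha^2/4$, so it contributes $\lesssim g^2nQ$ to $R_3$. For the second term, we exchange the two momentum sums and apply Eq.~(\ref{ball}):
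\[
S_L\Big[\frac{\rho_{\bk}}\omega\Big]\le\frac{nQ}{4\pi}\int_0^{8\alpha^2}\frac{dx}\omega\le\frac{nQ}{4\pi}\ln\Big(1+\frac{16\alpha^2}t\Big).
\]
Since $t\ge\varepsilon^2\alpha^2$, we conclude that
\begin{equation}
R_3\lesssim g^2nQ\ell\lesssim nW\varepsilon^{1/3}\ell .
\label{R3}
\end{equation}

It remains to evaluate the two sums in Eq.~(\ref{sum}). For $x\ge\alpha^2/2$ we have $2\xi\ge x$ and $u\le st/x$, and so
\[
\frac1{2\xi}\le\frac1{2x+t}+\frac s{2x^2},\qquad D\le\frac{s^2t}{2x^2}.
\]
Equations (\ref{dos}), (\ref{D}), and (\ref{intD}) then give
\[
S_L[u]+S_U\Big[\frac{\Delta^2}{2\xi}\Big]\le S\Big[\frac{\Delta^2}{2x+t}\Big]+\frac{\nu_0s^2}4+R_4,
\]
where
\begin{align}
R_4&=s\varepsilon W\,S_L\Big[\frac1{2x+t}\Big]+s^2t\int_{\alpha^2/2}^\infty\frac{\nu\,dx}{x^2}\nonumber\\
&\lesssim n(\ER+W)\varepsilon\ell .
\label{R4}
\end{align}
Thus $e$ is at least the expression (\ref{trial}) minus $2(R_2+R_3+R_4)/n$. By Eqs.~(\ref{shift}) and (\ref{sclose}), that expression is at least $\Phi(f)-\varepsilon W-\varepsilon^2\ER/4$. Equations (\ref{R2}), (\ref{R3}), and (\ref{R4}) complete the proof of Eq.~(\ref{low2}).

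\section{Molecular signature}

The energy bounds determine the molecular fraction, because $\Phi$ is strongly convex. Its derivative $\Phi'=\delta-\delta_2(B_f)-2\ER(1-f)$ rises from $-\infty$ to $+\infty$ on $(0,1)$. Hence $\Phi$ has a single minimum $f_*$, which is the unique solution of
\begin{equation}
f_*=Z\big(\delta-2\ER(1-f_*)\big).
\label{main}
\end{equation}
By Eq.~(\ref{convex}), $\Phi''\ge27W/4+2\ER$. Together with Eq.~(\ref{up}), this gives
\[
(\tfrac{27}8W+\ER)(f-f_*)^2\le\Phi(f)-\Phi(f_*)\le\Phi(f)-e .
\]
Inserting Eq.~(\ref{low1}), we find for all parameters
\begin{equation}
|f-f_*|\le\Big(1+\frac{27W}{8\ER}\Big)^{-1/2}.
\label{err1}
\end{equation}
Inserting Eq.~(\ref{low2}), we find for $\alpha\ge\KF$ and $\varepsilon=g^2/(8\pi\alpha)\le1$
\begin{equation}
|f-f_*|\lesssim\varepsilon^{1/6}\Big(1+\ln\frac1\varepsilon\Big).
\label{err2}
\end{equation}

At strong SO coupling, the ranges in which these two errors are small overlap. Let $\eta=\ER/\alpha^2=2\KF^3/(3\pi\alpha^3)$. If $\varepsilon\ge\eta^{3/4}$, Eq.~(\ref{err1}) gives $|f-f_*|\le(\eta/\varepsilon)^{1/2}\le\eta^{1/8}$. Otherwise Eq.~(\ref{err2}) gives $|f-f_*|\lesssim\eta^{1/8}[6+\ln(1/\eta)]$, since $\varepsilon^{1/6}[6+\ln(1/\varepsilon)]$ increases on $(0,1]$. Therefore, for $\alpha\ge\KF$,
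\begin{equation}
\sup_{g>0,\ \delta}|f-f_*|\lesssim\Big(\frac{\KF}\alpha\Big)^{3/8}\ln\frac{2\alpha}{\KF}.
\label{err3}
\end{equation}

Equation (\ref{main}) with the bounds (\ref{err1})--(\ref{err3}) is our central result. The gas has the molecular fraction of a single pair whose detuning is lowered by twice the Fermi energy of the open-channel atoms. This becomes exact at strong SO coupling for a resonance of any width. Since $\varepsilon\le g^2/(8\pi\KF)$, it also becomes exact in the narrow limit, uniformly for $\alpha\ge\KF$. The two-body fraction $Z(\delta)$ is recovered when $\ER\ll W$.

We next show that $f>0$ for $\alpha\ge\KF$ at every $g$ and $\delta$, even where $f_*$ is smaller than the error above. Suppose that $f=0$, so that $\Delta\to0$. Then
\[
|\langle H_{\text{I}}-H_1\rangle|/V\le2\Delta\|P-P_U\|_*\lesssim\Delta\sqrt{\alpha^3n}\to0 .
\]
Write the kinetic energy density as $\mu n_a+S[2\xi n_j]$, now with $\mu=\ER$. By Eq.~(\ref{H1}), the modes in $U$ and the molecules contribute at least $n_b\{\delta_0+\alpha^2-g^2S_U[1/(2\xi)]\}$. This tends to zero because the bracket converges. The modes in $L$ contribute at least $-\nu_0\ER^2$. Hence $e\ge\ER=\Phi(0)>\Phi(f_*)$, which contradicts Eq.~(\ref{up}).

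In place of a critical point, the gas has a smooth edge. For $\varepsilon\ll1$ and $f_*$ away from $0$ and $1$, Eqs.~(\ref{two}), (\ref{PiR}), and (\ref{z}) reduce Eq.~(\ref{main}) to
\begin{align}
\delta={}&-\alpha^2+W\Big(\ln\frac4\varepsilon-2\Big)+2\ER(1-f_*)\nonumber\\
&-W\Big(\frac{f_*}{1-f_*}+\ln\frac{f_*}{1-f_*}\Big)+O(\varepsilon W).
\label{edge}
\end{align}
No assumption on $W/\ER$ is made here. Half of the atoms are in molecules at
\begin{equation}
\delta_{1/2}=-\alpha^2+\frac{2\pi n}\alpha+\frac{g^2\alpha}{8\pi}\Big(\ln\frac{32\pi\alpha}{g^2}-3\Big).
\end{equation}
The fraction falls from $3/4$ to $1/4$ over the detuning interval
\begin{equation}
\delta_{1/4}-\delta_{3/4}=\frac{2\pi n}\alpha+c_0\frac{g^2\alpha}{8\pi},\qquad c_0=\frac83+2\ln3 .
\label{width}
\end{equation}
By Eq.~(\ref{err2}), both formulas hold for the true ground state up to $o(\ER+W)$ as $\varepsilon\to0$ with $\alpha\ge\KF$.

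The two terms of Eq.~(\ref{width}) have a common origin in the density of states $\nu_0\propto\alpha$. A longer ring holds the atoms at a lower Fermi energy, which sharpens the edge. It also gives each molecule more pair states to couple to, which broadens the edge. In a narrow resonance the width therefore has a minimum, $g\sqrt{c_0n}\simeq2.21\,g\sqrt n$, at $\alpha=4\pi\sqrt{n/c_0}/g$. At this point $W$ and $\ER$ are comparable, so neither the two-body result nor the ideal atom-molecule mixture describes the gas.

\section{Conclusions and Remarks}

We have derived the molecular fraction of the Rashba-coupled degenerate Fermi gas from the full two-channel Hamiltonian. The formula is asymptotically exact at strong SO coupling, uniformly in the detuning and the resonance width. For $\alpha\ge\KF$ the molecules never disappear, and in a narrow resonance the width of their edge depends nonmonotonically on the SO strength.

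The many-body results concern pure Rashba coupling at zero temperature, with no Zeeman field or background interaction. The fraction $f$ counts closed-channel molecules of all momenta, and we make no claim about their condensation. Stability of one-channel contact gases is treated in Ref.~\cite{Stab}; the related bound (\ref{low1}) serves here only as a step toward the molecular fraction. Finally, we have not evaluated the constants in Eqs.~(\ref{err2}) and (\ref{err3}), and their exponents are probably not optimal.

\end{document}
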